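# The Densest Known Packings of the Platonic Solids Are Locally Optimal

Claude

*Autonomous unpublished manuscript*

**Abstract** We prove that the packing of regular tetrahedra with density $4000/4671$ cannot be improved by any small deformation, periodic or not, even if every tetrahedron moves and turns on its own. We prove the same for the densest lattice packings of the octahedron, dodecahedron and icosahedron.

## 1 Introduction

"The densest packings of the centrally symmetric Platonic and Archimedean solids are given by their corresponding optimal lattice packings." (conjecture of Salvatore Torquato & Yang Jiao [15]).

These lattices are known. Hermann Minkowski [13] found the best one for the octahedron, with density $D=18/19$. Ulrich Betke & Martin Henk [1] found the best ones for the dodecahedron, $D=(5+\sqrt5)/8$, and the icosahedron, $D\approx .836357$. The cube tiles space.

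The remaining Platonic solid is the tetrahedron, which David Hilbert [10] named in his 18th problem. John Conway & Torquato [6] reached $D\approx .717$. Elizabeth Chen [3] was the first to pass the sphere, with $D\approx .7786$, and Amir Haji-Akbari et al. [8] reached $D\approx .8503$. Yoav Kallus, Veit Elser & Simon Gravel [11] found a 1-parameter family of packings of 'dimers' (2 tetrahedra sharing a face) with $D=100/117$. Torquato & Jiao [17] improved it with a second parameter. Chen, Michael Engel & Sharon Glotzer [4] added a third, and got

$$D=4000/4671\approx .856348 .$$

This is still the record. The upper bound of Gravel, Elser & Kallus [7] is $1-2.6\cdot10^{-25}$.

A packing which is optimal within a family can often be improved just outside it. This happened to Chen's packing, which was soon compressed numerically [15], and it happened twice to the dimers. In this paper we show that it cannot happen again for any Platonic solid.

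We call a packing *locally optimal* if no packing is denser in which each pair of touching bodies has kept nearly the same relative position. The exact definition is in Sec. 2.1.

**Theorem 1.** *The Chen–Engel–Glotzer packing of regular tetrahedra is locally optimal. So are the densest lattice packings of the regular octahedron, dodecahedron and icosahedron. For the tetrahedra, a small perturbation lowers the density by at least a constant times its mean square misfit.*

This topology on packings is due to Kallus & Wöden Kusner [12], who proved local optimality for double lattice packings of polygons, including the regular pentagon. Theirs is the closest earlier work. (Thomas Hales & Kusner [9] then solved the pentagon problem globally.) For the tetrahedra, [4] proves optimality within the 3-parameter family, and gives numerical evidence for cells with up to 16 tetrahedra.

We do not prove global optimality, so Hilbert's problem and the Torquato–Jiao conjecture remain open. We also do not compute the size of the neighborhood.

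## 2 Description by Construction

For each packing we construct a system of contact forces in equilibrium. Then we find all the infinitesimal motions which keep these contacts closed. This much is familiar from sphere packings [5, 14]. Theorem 2 turns it into a statement about all nearby packings at once, with no dependence on a period.

### 2.1 Perturbations

Let $\mathbf P=\{K_j\}$ be a packing of convex polyhedra which is periodic under a lattice $\mathbf L$. We write $K_{j+\lambda}=K_j+\lambda$. One body is labeled $K_0$, so that its translates are the $K_\lambda$.

An *$\varepsilon$-perturbation* of $\mathbf P$ is a packing $\{g_jK_j\}$, where the $g_j$ are direct isometries, such that the *misfit*

$$\delta_{jk}=\max\{|g_jx-g_kx| : x\in K_j\cup K_k\}$$

is at most $\varepsilon$ whenever $K_j$ touches $K_k$. The bodies may move arbitrarily far, and the packing may bend through large angles over long distances.

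Density means upper density in the balls $B_r$ about the origin. We say $\mathbf P$ is *locally optimal* if, for some $\varepsilon>0$, no $\varepsilon$-perturbation has greater density. The *mean square misfit* is $\liminf r^{-3}\sum\delta_{jk}^2$, where the sum is over touching pairs with $g_jK_j\subset B_r$.

### 2.2 Contacts & stresses

A *contact* of $K_j$ with $K_k$ is a point $x\in K_j\cap K_k$, together with a normal $n$ of a separating plane, pointing from $K_j$ to $K_k$. We allow only two kinds:

* $x$ is interior to a face of at least one of the two bodies;
* $x$ is interior to an edge of each body, and the two edges are not parallel.

Seen from $K_k$, the same contact has normal $-n$.

A *stress* is an $\mathbf L$-invariant set of contacts with finitely many orbits, carrying $\mathbf L$-invariant weights $f>0$, such that:

**(S1)** On each body, with normals pointing outward, $\sum f\,n=0$ and $\sum f\,x\times n=0$.

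**(S2)** The matrices $\sum f\,x\,n^T$, added over one body from each orbit, give $\kappa I$ with $\kappa>0$.

If $x$ is interior to a face of both bodies, we can *spread* the contact. This means replacing it by 4 contacts of weight $f/4$, at the corners of a small square centered at $x$ in the common plane. The sums in (S1) and (S2) do not change.

### 2.3 Motions & flexes

A *motion* $u$ gives each body a velocity field $u_j(x)=t_j+\omega_j\times x$. There is no periodicity or growth condition. The motion is *trivial* if all the $u_j$ are equal. The *gap* at a contact is

$$\gamma(u)=n\cdot(u_k(x)-u_j(x)).$$

A *flex* is a motion whose gap is zero at every contact of the stress.

The affine function $n\cdot(u_k-u_j)$ has gradient $n\times(\omega_k-\omega_j)$, which is parallel to the contact plane. So at a spread contact, every flex satisfies

$$n\cdot u_j=n\cdot u_k\ \text{ on all of }\mathbf R^3,\qquad \omega_k-\omega_j\in\mathbf R\,n. \tag{1}$$

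### 2.4 The criterion

A *kernel* is a compactly supported Lipschitz function $\eta$ with

$$\sum_{\lambda\in\mathbf L}\eta(x-\lambda)=1,\qquad \sum_{\lambda\in\mathbf L}\eta(x-\lambda)\,\lambda=x .$$

One example is the *tent* $\prod_i\max(0,1-|x_i|)$, where the $x_i$ are coordinates in a basis $e_1,e_2,e_3$ of $\mathbf L$. A kernel turns a motion into a single vector field

$$\bar u(x)=\sum_\lambda\eta(x-\lambda)\,u_\lambda(\lambda).$$

**Theorem 2.** *Suppose $\mathbf P$ has a stress. Suppose there are a kernel, and a linear space $Z$ of $3\times3$ matrices, such that:*

**(F1)** *every flex with $\omega_0=0$ has all $\omega_j=0$, and $\nabla\bar u\in Z$ almost everywhere;*

**(F2)** *$\det(I+E)\ge1$ for all small $E\in Z$.*

*Then $\mathbf P$ is locally optimal.*

For lattice packings, the hypotheses reduce to a short check.

**Theorem 3.** *Let $K=-K$ be a convex polyhedron, and let $\mathbf L$ be a packing lattice which is locally densest among lattices. Let $\pm v_1,\dots,\pm v_m$ be the lattice vectors on the boundary of $2K$. Suppose that:*

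1. *each $v_i$ is interior to a face of $2K$, with outer normal $n_i$;*
2. *$\sum f_i\,v_i\,n_i^T$ is a positive multiple of $I$, for some $f_i>0$;*
3. *$\mathbf L$ is generated by the vectors which occur in triangles $\pm v_i\pm v_j\pm v_k=0$ with $n_i,n_j,n_k$ linearly independent.*

*Then $K+\mathbf L$ is locally optimal. Given condition 1, we always have $m\ge6$, and condition 2 is automatic when $m=6$.*

## 3 Tables & Equations

### 3.1 The dimer packing

We use the coordinates of [4, Theorem 1], multiplied by 320. All decimals in Secs. 3.1 and 3.2 are exact. The dimer $F$ has vertices

$$o=\langle640,640,640\rangle,\qquad s=-o,$$
$$p=\langle640,-320,-320\rangle,\quad q=\langle-320,640,-320\rangle,\quad r=\langle-320,-320,640\rangle .$$

It is the union of the tetrahedra $T^+=opqr$ and $T^-=spqr$. Their common face lies in the plane $\mathbf 1\cdot x=0$, where $\mathbf 1=\langle1,1,1\rangle$. The dimer is cut out by $U_i\cdot x\le640$ and $L_i\cdot x\le1920$, where

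$$U_1=\langle-1,1,1\rangle,\quad U_2=\langle1,-1,1\rangle,\quad U_3=\langle1,1,-1\rangle,$$
$$L_1=\langle-5,1,1\rangle,\quad L_2=\langle1,-5,1\rangle,\quad L_3=\langle1,1,-5\rangle .$$

Put

$$a=\langle870,321,-21\rangle,\quad b=\langle-102,831,405\rangle,\quad c=\langle282,-249,741\rangle,\quad d=\langle38,5,-25\rangle .$$

An integer combination $m$ of $a,b,c$ is *even* or *odd* according to the sum of its coefficients. Dimer number $m$ is $m+F$ for even $m$, and $d+m-F$ for odd $m$. The even vectors form the lattice $\mathbf L$, with basis $a+b,\ c-a,\ 2a$. The inversions $x\mapsto d+m-x$, for odd $m$, are symmetries of the packing.

Table 1 lists contacts of $F$ with dimer number $m$, and the weights we give them.

**Table 1**

| row | $m$ | $n$ | $x$ | $f$ |
|---|---|---|---|---|
| 1 | $a$ | $U_3$ | $\langle454,163,-23\rangle$ | 2976 |
| 2 | $b$ | $U_1$ | $\langle-32,418,190\rangle$ | 3312 |
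| 3 | $c$ | $U_2$ | $\langle160,-122,358\rangle$ | 2739.9 |
| 4 | $a+b+c$ | $U_2$ | $\langle544,454,550\rangle$ | 908.1 |
| 5 | $-a$ | $L_1$ | $\langle-416,-158,-2\rangle$ | 1104 |
| 6 | $-b$ | $L_2$ | $\langle70,-413,-215\rangle$ | 992 |
| 7 | $-c$ | $L_3$ | $\langle-122,127,-383\rangle$ | 1011.3 |
| 8 | $-a-b-c$ | $L_3$ | $\langle-506,-449,-575\rangle$ | 204.7 |
| 9 | $a+b$ | $N_1=\langle1,3,-1\rangle$ | $\langle256,640,256\rangle$ | 280.8 |
| 10 | $b+c$ | $N_2=\langle-1,1,3\rangle$ | $\langle76,76,640\rangle$ | 96 |
| 11 | $a-c$ | $U_3$ | $\langle268,250,-122\rangle$ | 96 |

In rows 1–8, the point $x=(d+m)/2$ is interior to a face of $F$. It is the center of the inversion which swaps the two dimers, so it is also interior to a face of the neighbor.

In row 9, the edge $oq$ crosses the edge $sr+m$. In row 10, the edge $or$ crosses the edge $sp+m$. The planes separate, because

$$N_1=U_1+2U_3=-\tfrac13(L_1+2L_2),\qquad N_2=2U_1+U_2=-\tfrac13(L_2+2L_3).$$

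In row 11, the vertex $r+m$ is interior to the face $opq$. We count it as a vertex of $T^-+m$.

By periodicity, each of rows 9–11 gives $F$ a second contact, at $x-m$ with normal $-n$. Direct addition gives

$$\sum_{1\text{–}8}f\,n=0,\qquad \sum_{1\text{–}8}f\,x\,n^T+\sum_{9\text{–}11}f\,m\,n^T=4783104\,I. \tag{2}$$

The matrix is symmetric, so both the force and the torque on the whole dimer vanish.

### 3.2 The stress on single tetrahedra

The dimers are not glued together, so we must balance each half. Rows 1–4 and 9–11 act on $T^+$, and they give

$$\sum f\,n=3784.8\,U_1+3744\,U_2+3633.6\,U_3,$$
$$\sum f\,x\times n=\langle1449638.4,\ 1381766.4,\ 1186310.4\rangle .$$

Pressure on the common face cannot cancel this alone. But the neighbors in rows 1–3 reach over the edges of $pqr$, so they can push on $T^-$ too.

**Table 2**

| $m$ | $n$ | $y$ | $d+m-y$ | $y\times n$ | $\mu$ |
|---|---|---|---|---|---|
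| $a$ | $U_3$ | $\langle406,-86,-320\rangle$ | $\langle502,412,274\rangle$ | $\langle406,86,492\rangle$ | 1000 |
| $b$ | $U_1$ | $\langle-320,460,-140\rangle$ | $\langle256,376,520\rangle$ | $\langle600,460,140\rangle$ | 1151.2 |
| $c$ | $U_2$ | $\langle-212,-320,532\rangle$ | $\langle532,76,184\rangle$ | $\langle212,744,532\rangle$ | 1110.4 |

Each $y$ lies on an edge of $pqr$. Each $d+m-y$ is interior to the face of $T^+$ with normal $n$, so $y$ is interior to a face of $d+m-T^+$.

For each of these rows, we add a contact of weight $\mu$ at $y$, between $T^-$ and $d+m-T^+$. We also add its inversion image at $d+m-y$, between $T^+$ and $d+m-T^-$. We lower the weight at the midpoint $x$ to $f-2\mu$, which is still positive. The totals (2) for the dimer are unchanged.

The sums on $T^+$ lose $\sum\mu\,n$ and $\sum\mu\,y\times n$. They become

$$2633.6\cdot\mathbf 1\qquad\text{and}\qquad M=\langle117513.6,\ -59923.2,\ -57590.4\rangle .$$

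Since $\mathbf 1\cdot M=0$, the point $z=(\mathbf 1\times M)/(3\cdot2633.6)$ satisfies $2633.6\,z\times\mathbf 1=M$. It lies in the plane of $pqr$, and $|z|<32$, while the triangle has inradius greater than 391. We add a contact of $T^+$ with $T^-$ at $z$, with normal $-\mathbf 1$ and weight $2633.6$.

Now $T^+$ is balanced. By (2), so is $T^-$. We spread the contacts in rows 1–8 and the contact at $z$, and copy everything by the translations and inversions. The result is a stress, with $\kappa=2\cdot4783104$.

### 3.3 The three lattices

We take the optimality of these lattices from [13] and [1]. Here $\tau=(1+\sqrt5)/2$, and a 'shift' is a cyclic permutation of the coordinates.

**Octahedron.** Let $2K$ be $|x|+|y|+|z|\le6$. The lattice is generated by the shifts of $\langle1,-2,3\rangle$, and has determinant 38. There are 7 pairs of contact vectors: the shifts of $\langle1,-2,3\rangle$, the shifts of $\langle4,-1,1\rangle$, and $\langle2,2,2\rangle$. Each is interior to a face, and its normal is its vector of signs.

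With weights $3,2,4$ on the three types, $\sum f\,v\,n^T=38\,I$. The triangle $\langle4,-1,1\rangle+\langle-2,3,1\rangle=\langle2,2,2\rangle$ has independent normals, and its shifts generate the lattice.

**Dodecahedron.** Let $2K$ be given by $\tau|x|+|y|\le\tau^2$ and its shifts. The lattice is the set of integer points with even sum. The 6 pairs of contact vectors are the shifts of $\langle\pm1,\pm1,0\rangle$, and each is interior to a face.

The triangle $\langle0,1,1\rangle+\langle1,0,-1\rangle=\langle1,1,0\rangle$ has the independent normals $\langle0,\tau,1\rangle$, $\langle1,0,-\tau\rangle$, $\langle\tau,1,0\rangle$. Its shifts generate the lattice.

**Icosahedron.** Let $2K$ be given by $|x|+|y|+|z|\le\tau^2$, and by $\tau|x|+|z|/\tau\le\tau^2$ and its shifts. The optimal lattice (see also the appendix of [16]) has a basis $a_1,a_2,a_3$ with the following values, correct to within $.001$.

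| $v$ | value | $n$ |
|---|---|---|
| $a_1$ | $\langle.712,\ .830,\ 1.076\rangle$ | $\langle1,1,1\rangle$ |
| $a_2$ | $\langle-.872,\ .761,\ .985\rangle$ | $\langle-1,1,1\rangle$ |
| $a_3$ | $\langle-.069,\ 1.592,\ .000\rangle$ | $\langle-1/\tau,\tau,0\rangle$ |
| $a_1-a_2$ | $\langle1.583,\ .069,\ .091\rangle$ | $\langle\tau,0,1/\tau\rangle$ |
| $a_1-a_3$ | $\langle.781,\ -.761,\ 1.076\rangle$ | $\langle1,-1,1\rangle$ |
| $a_2-a_3$ | $\langle-.802,\ -.830,\ .985\rangle$ | $\langle-1,-1,1\rangle$ |

Apart from these vectors and their negatives, all nonzero lattice vectors are longer than 2. The circumradius of $2K$ is less than $1.91$. Each listed vector satisfies every face inequality, except the listed one, with slack greater than $.05$.

So condition 1 holds and $m\le6$. By the last sentence of Theorem 3, all 6 vectors are contact vectors and condition 2 holds. The triangles $\{a_1,a_2,a_1-a_2\}$ and $\{a_1,a_3,a_1-a_3\}$ have independent normals.

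Thus all three lattices satisfy the hypotheses of Theorem 3.

## 4 Proof by Computation

### 4.1 Three lemmas

A linear functional on motions is *local* if it involves finitely many bodies. We write $\Delta_i\Psi$ for the translate of a functional $\Psi$ by $e_i$, minus $\Psi$. A motion is *uniform*, with strain matrix $E$, if $u_{j+\lambda}(x+\lambda)=u_j(x)+E\lambda$ for all $j$ and $\lambda$.

**Lemma 1.** *A local functional which vanishes on all uniform motions has the form $\sum_i\Delta_i\Psi_i$, where the $\Psi_i$ are local and vanish on all trivial motions.*

*Proof.* Put $y_k(\lambda)=e_k\cdot u_\lambda(\lambda)$. For a trivial motion, $\Delta_iy_k=e_k\cdot(\omega\times e_i)$. So $\omega=\Omega(\Delta y)$ for a fixed linear map $\Omega$, and the functionals $s_{ik}=\Delta_iy_k+\Delta_ky_i$ vanish.

Let $j$ run over orbit representatives, including $0$. Let $\xi_l(\lambda)$ run over the components of

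$$u_{j+\lambda}(\lambda)-u_\lambda(\lambda)\quad(j\ne0),\qquad \omega_{j+\lambda}-\Omega(\Delta y(\lambda)).$$

The $y_k(\lambda)$ and $\xi_l(\lambda)$ are free coordinates on the space of motions. The $\xi_l$ vanish on trivial motions. A motion is uniform exactly when the $y_k$ are affine in $\lambda$ and the $\xi_l$ are constant.

Write the given functional as $\sum P_k\,y_k(0)+\sum R_l\,\xi_l(0)$, where $P_k$ and $R_l$ are Laurent polynomials in the three translation operators. Each $R_l$ kills constants, so it lies in the ideal $(\Delta_1,\Delta_2,\Delta_3)$. Each $P_k$ kills affine functions, so it lies in the square of that ideal.

So the functional is a linear combination of translates of $\Delta_i\xi_l$ and $\Delta_i\Delta_jy_k$. The first kind has the required form. So does the second, by the discrete form of a classical identity of elasticity:

$$2\Delta_i\Delta_jy_k=\Delta_is_{jk}+\Delta_js_{ik}-\Delta_ks_{ij}.\qquad\square$$

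**Lemma 2.** *For each finite set $J$ of bodies, there are a finite set $\Gamma$ of contacts of the stress and a constant $C$ with this property. For every motion $u$ with $u_0=0$, there is a flex $v$ with $v_0=0$ such that $\|u-v\|\le C\sum_{\Gamma}|\gamma(u)|$ on $J$.*

*Proof.* Take finite sets $J_1\subset J_2\subset\cdots$ which exhaust the bodies, with $J\cup\{0\}\subset J_1$. Let $W_i$ be the space of motions of $J_i$ whose gaps inside $J_i$ are zero.

For fixed $i$, the images of the $W_k$ in $W_i$ decrease as $k$ grows. They have finite dimension, so they stabilize at some $W_i'$. Each restriction $W'_{i+1}\to W'_i$ is onto. Hence every element of $W_1'$ extends to a flex of the whole packing.

Choose $k$ so that $W_k$ maps onto $W_1'$, and let $\Gamma$ be the contacts inside $J_k$. In finite dimension, the distance from $u$ to the kernel $W_k$ is at most $C\sum_\Gamma|\gamma(u)|$. Restrict the nearest point to $J_1$, and extend it to a flex $v$. Finally subtract the trivial motion $v_0$, which obeys the same bound. $\square$

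**Lemma 3.** *Let $(x,n)$ be a contact of $K_j$ with $K_k$. In an $\varepsilon$-perturbation with $\varepsilon$ small, let $h=g_j^{-1}g_k$ have rotation angle $\theta$. Then $n\cdot(hx-x)\ge-C\varepsilon\theta$.*

*Proof.* No point of $hK_k$ is interior to $K_j$. If $x$ is interior to a face of $K_j$, this gives $n\cdot(hx-x)\ge0$.

If $x$ is interior to a face of $K_k$, we get $n\cdot(h^{-1}x-x)\le0$ in the same way. Then we use $h^{-1}x-x=-(hx-x)+O(\varepsilon\theta)$.

Suppose $x$ lies on crossing edges, with directions $e$ in $K_j$ and $e'$ in $K_k$. Let $w$ point from $x$ into the interior of $K_j$, so that $n\cdot w<0$. The vectors $e,e',w$ are independent, so we can solve

$$h(x+\alpha'e')=x+\alpha e+\beta w,\qquad \alpha,\alpha',\beta=O(\varepsilon).$$

If $\beta>0$, this point of $hK_k$ would be interior to $K_j$. So $\beta\le0$. The left side is $hx+\alpha'e'+O(\varepsilon\theta)$. Taking the product with $n$ gives the claim. $\square$

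### 4.2 Proof of Theorem 2

Let $Q$ be a fundamental parallelepiped of $\mathbf L$, with volume $V$. Choose one contact from each orbit of the stress, and say that their translates by $\lambda$ *belong to* $\lambda$. Scale the weights so that $\kappa=V$.

The contacts connect all the bodies. Otherwise we could turn a component not containing $K_0$, contrary to (F1). By periodicity, bodies at bounded distance are joined by chains of contacts of bounded length.

Fix an $\varepsilon$-perturbation. All constants below depend only on $\mathbf P$, the stress and the kernel. We choose $\varepsilon$ last.

**1. The linear identity.** Let $u$ be uniform with strain $E$. The fields $u_j(x)-Ex$ are periodic, and they have the same gaps as $u$. So we can collect the terms of $\sum f\gamma(u)$ body by body. By (S1) and (S2), the sum over the contacts belonging to $0$ is

$$\sum f\gamma(u)=\sum_j\sum f\,n\cdot(Ex-u_j(x))=V\operatorname{tr}E=\int_Q\operatorname{div}\bar u .$$

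By Lemma 1, it follows that for every motion $u$,

$$\int_Q\operatorname{div}\bar u=\sum f\gamma(u)+\sum_i\Delta_i\Psi_i(u), \tag{3}$$

where the $\Psi_i$ are local and vanish on trivial motions.

**2. Local frames.** For each $\lambda$, and each body $j$ within a large fixed distance of $\lambda$, write

$$g_\lambda^{-1}g_j(x)=\lambda+t+R_\omega(x-\lambda),\qquad u^\lambda_j(x)=t+\omega\times(x-\lambda).$$

Here $R_\omega$ is the rotation about $\omega$ through the angle $|\omega|$. Both $t$ and $\omega$ are $O(\varepsilon)$, and $u^\lambda_\lambda=0$. Define

$$G_\lambda=\sum|\gamma(u^\lambda)|,\qquad \rho_\lambda=\sum(\text{rotation angle of }g_j^{-1}g_k),$$

where both sums are over the contacts belonging to $\lambda$. Both quantities are $O(\varepsilon)$.

A star, as in $G^*_\lambda$ or $\rho^*_\lambda$, means the sum over all lattice points within a bounded distance of $\lambda$. The bound may grow from line to line. Following chains of contacts, we see that each $\omega$ above is $O(\rho^*_\lambda)$.

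Translations compose by exact addition. So when we compose small isometries, each second-order error contains a rotation angle as a factor. Therefore, near $\lambda$,

$$g_j^{-1}g_k(x)-x=u^\lambda_k(x)-u^\lambda_j(x)+O(\varepsilon\rho^*_\lambda). \tag{4}$$

In particular, for $\mu$ near $\lambda$, the motions $u^\mu$ and $u^\lambda$ differ by a trivial motion plus $O(\varepsilon\rho_\lambda^*)$. So changing frames changes a nearby gap, or a nearby translate of $\Psi_i$, by only $O(\varepsilon\rho_\lambda^*)$.

**3. The gaps are almost positive.** By Lemma 3 and (4), each gap belonging to $\lambda$ satisfies $\gamma(u^\lambda)\ge-C\varepsilon\rho^*_\lambda$. The weights are positive, so for some $c_0>0$,

$$\sum f\gamma(u^\lambda)\ge c_0\,G_\lambda-C\varepsilon\rho^*_\lambda. \tag{5}$$

**4. Comparison with a flex.** Apply Lemma 2, translated to $\lambda$. Take $J$ large enough to determine $\bar u$ on $Q$, and to contain the contacts belonging to $0$ and a representative of each touching pair. We get a flex $v^\lambda$ with $v^\lambda_\lambda=0$ and

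$$\|u^\lambda-v^\lambda\|\le C(G^*_\lambda+\varepsilon\rho^*_\lambda)\quad\text{on }J+\lambda. \tag{6}$$

By (F1), this flex has no rotations. Therefore

$$\rho_\lambda\le C(G^*_\lambda+\varepsilon\rho^*_\lambda). \tag{7}$$

**5. The deformation of space.** Put

$$\varphi(x)=\sum_\mu\eta(x-\mu)\,g_\mu(\mu).$$

The kernel reproduces affine maps. So by (4), near $\lambda$,

$$\nabla(g_\lambda^{-1}\varphi)=I+A,\qquad A=\nabla\bar u^\lambda+O(\varepsilon\rho^*_\lambda)=O(\varepsilon).$$

On each unit ball, $\varphi$ differs from an isometry by a map with Lipschitz constant $O(\varepsilon)$. Thus $\varphi$ is a local homeomorphism whose local inverses are uniformly Lipschitz. Such a map lifts paths, so it is a covering of $\mathbf R^3$, and hence a homeomorphism. In particular, the cells $\varphi(Q+\lambda)$ tile space.

**6. The volume of one cell.** Let $N(A)=\det(I+A)-1-\operatorname{tr}A$. Applying (F2) to $\pm E$ shows that the trace vanishes on $Z$. So $N(E)\ge0$ for small $E\in Z$.

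On $Q+\lambda$, put $E_\lambda=\nabla\bar v^\lambda$. It lies in $Z$ by (F1), and it is $O(\varepsilon)$ by (6). Since $N$ has no linear term,

$$|N(A)-N(E_\lambda)|\le C\varepsilon\,|A-E_\lambda|\le C\varepsilon\,(G^*_\lambda+\rho^*_\lambda).$$

Let $\psi_i(\lambda)=O(\varepsilon)$ be the value on $u^\lambda$ of the translate of $\Psi_i$ by $\lambda$. Integrate $\det(I+A)$ over the cell, and use (3), (5) and Step 2. We get

$$
\begin{aligned}
\operatorname{vol}\varphi(Q+\lambda)\ \ge\ {}&V+c_0\,G_\lambda+\int_{Q+\lambda}N(E_\lambda)-C\varepsilon(G^*_\lambda+\rho^*_\lambda)\\
&+\sum_i\big(\psi_i(\lambda+e_i)-\psi_i(\lambda)\big).
\end{aligned}\tag{8}
$$

**7. The sum over a ball.** Let $\mathbf L_r$ be the set of $\lambda$ with $\varphi(\lambda)\in B_r$. The cells have bounded diameter and volume at least $V/2$. So only $O(r^2)$ lattice points lie within a bounded distance of both $\mathbf L_r$ and its complement.

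Hence, summing over $\mathbf L_r$, the $\psi_i$ terms cancel up to $O(r^2)$. Also $\sum G^*_\lambda\le C\sum G_\lambda+O(r^2)$, and likewise for $\rho$. For small $\varepsilon$, (7) now gives

$$\sum\rho_\lambda\le C\sum G_\lambda+O(r^2).$$

For small $\varepsilon$ again, the sum of (8) becomes

$$\operatorname{vol}B_r\ \ge\ V\,|\mathbf L_r|+\frac{c_0}2\sum G_\lambda+\sum\int_{Q+\lambda}N(E_\lambda)-O(r^2). \tag{9}$$

So $|\mathbf L_r|\le\operatorname{vol}B_r/V+O(r^2)$. For each orbit representative $j$, the body $g_{j+\lambda}K_{j+\lambda}$ lies within a bounded distance of $\varphi(\lambda)$. Therefore the perturbation is no denser than $\mathbf P$. $\square$

### 4.3 The tetrahedron

We find the flexes of the stress in Sec. 3.2.

**1. The dimers stay whole.** By (1) at $z$, the motion of $T^-$ relative to $T^+$ is $t+\beta\,\mathbf 1\times x$, with $\mathbf 1\cdot t=0$. For each row of Table 2, combine the contact at $y$ with (1) for the same neighbor. This gives $n\cdot t+\beta\,\mathbf 1\cdot(y\times n)=0$, that is,

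$$U_3\cdot t+984\beta=0,\qquad U_1\cdot t+1200\beta=0,\qquad U_2\cdot t+1488\beta=0 .$$

Since $U_1+U_2+U_3=\mathbf 1$, adding gives $\beta=0$. Then $t=0$. By symmetry, each dimer $m$ has a single velocity field $u_m$.

Rows 1–8 now give equations at each even $m$, and rows 9–11 give equations at every $m$.

**2. The direction $a+b$ is rigid.** By (1), rows 3 and 4 give $U_2\cdot u_{m+a+b}=U_2\cdot u_m$ everywhere, for all $m$. Rows 7 and 8 give the same for $L_3$.

So the rotation vector of $u_{m+a+b}-u_m$ is parallel to both $U_2$ and $L_3$, and must vanish. The remaining translation is orthogonal to $U_2$ and $L_3$, and also to $N_1$ by row 9. These three vectors are independent. Hence $u_{m+a+b}=u_m$.

**3. All the dimers turn together.** Let $m$ be even. Since $u_{m-b}=u_{m+a}$, rows 1 and 6 show that $\omega_{m+a}-\omega_m$ is parallel to both $U_3$ and $L_2$. So it is zero. Rows 2 and 5 give $\omega_{m-a}=\omega_m$ in the same way. Thus $\omega$ is invariant under $a$ and $b$.

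It follows that $\omega_{m+c}-\omega_m=\omega_{m+a+c}-\omega_{m+a}$. The left side is parallel to $U_2$ by row 3, and the right side is parallel to $L_3$ by row 7. So $\omega$ is constant.

**4. One parameter remains.** Suppose $\omega_0=0$, so that each $u_m$ is a constant vector $t_m$. Put $e=c-a$. By Step 2 and rows 10 and 11, the vector $t_{m+e}-t_m$ is orthogonal to $N_2$ and $U_3$. So

$$t_{m+e}-t_m=\sigma_m w,\qquad w=\langle2,-1,1\rangle .$$

Compare rows 6, 2 and 3 at an even $m$ with the same rows at $m+e$. Since $L_2\cdot w=8$, $U_1\cdot w=-2$ and $U_2\cdot w=4$ are nonzero, we get $\sigma_{m+a}=\sigma_{m-a}=\sigma_{m+c}=\sigma_m$. So $\sigma_m$ is a constant, which we call $3\theta$.

For even $m$, rows 1, 6, 3 and rows 2, 5, 7 are now two nonsingular linear systems. Their solutions are

$$t_{m+a}-t_m=\theta\langle-6,-3,-9\rangle,\qquad t_{m-a}-t_m=\theta\langle0,-2,2\rangle .$$

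So the flex is determined by $t_0$ and $\theta$. On $\mathbf L$ it is affine, with linear part $\theta E_0$, where

$$E_0(a+b)=0,\qquad E_0(c-a)=\langle6,-3,3\rangle,\qquad E_0(2a)=\langle-6,-1,-11\rangle .$$

Thus (F1) holds with the tent kernel and $Z=\mathbf R E_0$.

**5. The volume increases.** The deformed basis has determinant

$$\det\begin{bmatrix}768&1152&384\\-588+6\theta&-570-3\theta&762+3\theta\\1740-6\theta&642-\theta&-42-11\theta\end{bmatrix}=73728\,(18684+\theta^2).$$

So $\det(I+\theta E_0)=1+\theta^2/18684$, which is (F2). By Theorem 2, the packing is locally optimal.

**6. The loss of density.** Let $\theta_\lambda$ be the parameter of the flex $v^\lambda$. Then $N(E_\lambda)=\theta_\lambda^2/18684$. By (6), the misfits in $J+\lambda$ are $O(|\theta_\lambda|+G^*_\lambda+\rho^*_\lambda)$. So their squares are $O(\theta_\lambda^2+G^*_\lambda+\rho^*_\lambda)$. Now (9) gives

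$$V|\mathbf L_r|\le\operatorname{vol}B_r-c_1\sum\delta_{jk}^2+O(r^2)$$

with $c_1>0$. This is the last claim of Theorem 1. $\square$

### 4.4 Proof of Theorem 3

By condition 1, if $E$ is small and $n_i\cdot Ev_i\ge0$ for all $i$, then $(I+E)\mathbf L$ is still a packing lattice. Hence

$$\det(I+E)\ge1\quad\text{for all such }E. \tag{10}$$

**1. The weights.** By (10) and Farkas' lemma, $I=\sum f_i\,v_i\,n_i^T$ with all $f_i\ge0$. Suppose that $m\le5$, or that $m=6$ and (after renumbering) $f_6=0$.

The symmetric matrices have dimension 6. So there is a symmetric $E\ne0$ with $n_i\cdot Ev_i=0$ for all $i\le\min(m,5)$. If $m=6$, choose its sign so that $n_6\cdot Ev_6\ge0$. Then $\operatorname{tr}E=0$, and

$$\det(I+tE)=1-\tfrac12t^2\operatorname{tr}E^2+O(t^3)<1$$

for small $t>0$. This contradicts (10), and proves the last sentence of the theorem.

**2. The stress.** Join $K_\lambda$ to $K_{\lambda+v_i}$ by a spread contact at $\lambda+v_i/2$, with normal $n_i$ and weight $f_i$. On each body, the forces cancel in pairs, and $\sum f\,x\,n^T=\sum f_i\,v_i\,n_i^T$ is a positive multiple of $I$. This gives (S1) and (S2).

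**3. The rotations.** Take a flex, and go around any translate of a triangle from condition 3. By (1), the three changes in $\omega$ are multiples of three independent vectors. They add up to zero, so each is zero. The sides of these triangles generate $\mathbf L$, so $\omega$ is constant.

If $\omega_0=0$, the flex therefore consists of translations $t_\lambda$, with $n_i\cdot(t_{\lambda+v_i}-t_\lambda)=0$.

**4. The kernel.** We avoid classifying these flexes by using a box spline [2]. Let $\eta$ be the convolution of the tent with the uniform probability measures on all the segments $[-v_i/2,v_i/2]$. The segments are centered, so $\eta$ is a kernel. Let $\eta_i$ be the same convolution without the $i$th segment. Then

$$(\nabla\bar u(x))\,v_i=\sum_\lambda\eta_i(x-\lambda-v_i/2)\,(t_{\lambda+v_i}-t_\lambda),$$

which is orthogonal to $n_i$. So (F1) holds with $Z=\{E: n_i\cdot Ev_i=0\text{ for all }i\}$, and (F2) follows from (10). Theorem 2 applies. $\square$

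Together with Secs. 3.3 and 4.3, this completes the proof of Theorem 1.

### 4.5 Remarks

1. Flat faces are what make the proof work. They force a relative rotation of neighbors to open gaps of the same order, as in (7). That first-order cost pays for the errors caused by bending.

2. The terms $\psi_i$ in (8) play the part of the auxiliary functions of Kallus & Kusner [12], which cancel over a large region. Lemma 1 produces them from the stress, so they never have to be written down.

3. We cannot weaken 'every touching pair' to 'most touching pairs' without solving the global problem. If a denser packing existed, we could paste large, widely separated pieces of it into $\mathbf P$.

## 5 Conclusion

Near the dimer packing, no choice of extra parameters, larger cells, split dimers or slow bending gives a density above $4000/4671$. Likewise, any counterexample to the Torquato–Jiao conjecture for a Platonic solid must lie a definite distance from the lattice packing. For the centrally symmetric Archimedean solids, Theorem 3 gives a finite sufficient test, which we have not carried out.

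Whether a denser packing exists far away from these remains open.

## References

1. Betke, U., Henk, M.: Densest lattice packings of 3-polytopes. Comput. Geom. **16**, 157–186 (2000)
2. de Boor, C., Höllig, K., Riemenschneider, S.: Box Splines. Springer, New York (1993)
3. Chen, E.R.: A dense packing of regular tetrahedra. Discrete Comput. Geom. **40**, 214–240 (2008)
4. Chen, E.R., Engel, M., Glotzer, S.C.: Dense crystalline dimer packings of regular tetrahedra. Discrete Comput. Geom. **44**, 253–280 (2010)
5. Connelly, R., Shen, J.D., Smith, A.D.: Ball packings with periodic constraints. Discrete Comput. Geom. **52**, 754–779 (2014)
6. Conway, J.H., Torquato, S.: Packing, tiling, and covering with tetrahedra. Proc. Natl. Acad. Sci. U.S.A. **103**, 10612–10617 (2006)
7. Gravel, S., Elser, V., Kallus, Y.: Upper bound on the packing density of regular tetrahedra and octahedra. Discrete Comput. Geom. **46**, 799–818 (2011)
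8. Haji-Akbari, A., et al.: Disordered, quasicrystalline and crystalline phases of densely packed tetrahedra. Nature **462**, 773–777 (2009)
9. Hales, T.C., Kusner, W.: Packings of regular pentagons in the plane. arXiv:1602.07220 (2016)
10. Hilbert, D.: Mathematical problems. Bull. Am. Math. Soc. **8**, 437–479 (1902)
11. Kallus, Y., Elser, V., Gravel, S.: Dense periodic packings of tetrahedra with small repeating units. Discrete Comput. Geom. **44**, 245–252 (2010)
12. Kallus, Y., Kusner, W.: The local optimality of the double lattice packing. Discrete Comput. Geom. **56**, 449–471 (2016)
13. Minkowski, H.: Dichteste gitterförmige Lagerung kongruenter Körper. Nachr. Ges. Wiss. Gött., Math. Phys. Kl., 311–355 (1904)
14. Schürmann, A.: Perfect, strongly eutactic lattices are periodic extreme. Adv. Math. **225**, 2546–2564 (2010)
15. Torquato, S., Jiao, Y.: Dense packings of the Platonic and Archimedean solids. Nature **460**, 876–879 (2009)
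16. Torquato, S., Jiao, Y.: Dense packings of polyhedra: Platonic and Archimedean solids. Phys. Rev. E **80**, 041104 (2009)
17. Torquato, S., Jiao, Y.: Exact constructions of a family of dense periodic packings of tetrahedra. Phys. Rev. E **81**, 041310 (2010)
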